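# Sharp logarithmic bounds for maximal sparse operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be the maximum of $N$ sparse operators built on finite-martingale collections in a measure space, and let $A$ be the $L^p$ norm of the maximal function of their union. We prove
$$\|\Lambda\|_{L^p\to L^p}\lesssim A\log(2+N/A^p),\qquad 1<p<\infty,$$
together with the weak-type analogue, and show that this is optimal for all $A$ and $N$. The previous bound, due to Karagulyan and Lacey, was $A(\log N)^{\max\{1,1/(p-1)\}}$. We also find the correct power of the logarithm when the martingale hypothesis is relaxed. For sparse operators along $N$ equispaced directions in the plane we lower the $L^2$ bound from $(\log N)^2$ to the sharp $\log N$. For arbitrary directions the bound $\log N$ is false, even if the same sparse collection is used on every line.

## 1. Introduction

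Let $V$ be a set of $N\ge2$ pairwise non-parallel unit vectors in $\mathbb R^2$. An operator on the real line can be applied along the lines parallel to $v\in V$, and one may then take the largest modulus over $v$. The Hardy–Littlewood maximal function gives in this way an operator $M_V$, and a fixed Hörmander–Mikhlin multiplier $m$ gives an operator $T_{m,V}$.

**Theorem A** (Katz [Ka]). *$\|M_V\|_{L^2\to L^{2,\infty}}\lesssim\sqrt{\log N}$ and $\|M_V\|_{L^2\to L^2}\lesssim\log N$.*

**Theorem B** (Demeter [D], Demeter and Di Plinio [DD]). *$\|T_{m,V}\|_{L^p\to L^p}\lesssim\log N$ for $2\le p<\infty$. For $p=2$ this order is attained by the Hilbert transform and equispaced directions.*

See [DP1] for a recent survey. Karagulyan and Lacey allowed the singular integral to change from line to line. Suppose that each line parallel to $v$ carries its own Calderón–Zygmund operator, with uniform constants. Call the resulting operator on the plane $T_v$, assume that $T_vf$ is measurable for test functions $f$, and put $T_Vf=\max_{v\in V}|T_vf|$.

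**Theorem C** ([KL]). *$\|T_V\|_{L^2\to L^{2,\infty}}\lesssim(\log N)^{3/2}$ and $\|T_V\|_{L^2\to L^2}\lesssim(\log N)^2$.*

Call $V$ *$\delta$-separated*, $0<\delta\le1/2$, if the lines spanned by its elements meet at angles at least $\delta$. One consequence of our results is the following.

**Corollary 1.1.** *If $V$ is $\delta$-separated, then*
$$\|T_V\|_{L^p\to L^p}\lesssim\log(1/\delta),\qquad 2\le p<\infty.$$

For equispaced directions this is $\log N$, which is sharp at $p=2$ by Theorem B.

Theorem C comes from a general inequality for the maximum of $N$ sparse operators, the main theorem of [KL]. We first give the optimal form of that inequality. It shows that in an abstract measure space one cannot avoid multiplying the norm of the maximal function by a logarithm. We then show that for equispaced directions the two losses add instead of multiplying, which gives Corollary 1.1. Finally we show that this additive behavior fails for general $V$.

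## 2. Sparse Operators

Let $(X,\mu)$ be a measure space. All collections are countable and consist of sets of finite positive measure. Write $\langle f\rangle_S=\mu(S)^{-1}\int_S|f|$ and
$$\mathcal M_{\mathcal S}f=\sup_{S\in\mathcal S}\langle f\rangle_S\mathbf 1_S,\qquad \Lambda_{\mathcal S}f=\sum_{S\in\mathcal S}\langle f\rangle_S\mathbf 1_S .$$
The collection $\mathcal S$ is *$\gamma$-sparse* if there are disjoint measurable sets $E_S\subset S$ with $\mu(E_S)\ge\gamma\mu(S)$. Singular integrals enter through the following result.

**Theorem D** ([La], [Le]). *Let $T$ be an $L^2$-bounded Calderón–Zygmund operator on $\mathbb R$, and let $f$ be integrable with compact support. There is a $\gamma$-sparse collection $\mathcal S$ of intervals with $|Tf|\le C\Lambda_{\mathcal S}f$ almost everywhere. Here $\gamma$ is absolute and $C$ depends only on the Calderón–Zygmund constants of $T$.*

A *martingale collection* is one whose members are pairwise nested or disjoint. Following [KL], $\mathcal S$ is *finite-martingale* if there are martingale collections $\mathfrak B_1,\dots,\mathfrak B_d$ such that each $S\in\mathcal S$ lies in some $B\in\bigcup_i\mathfrak B_i$ with $\mu(B)\le C\mu(S)$.

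Given sparse collections $\mathcal S_1,\dots,\mathcal S_N$, $N\geq 2$, set
$$\Lambda_{\mathfrak G}f=\max_{1\le k\le N}\Lambda_{\mathcal S_k}f,\qquad \mathcal M f=\max_{1\le k\le N}\mathcal M_{\mathcal S_k}f .$$

**Theorem E** ([KL]). *For finite-martingale sparse collections,*
$$\|\Lambda_{\mathfrak G}\|_{L^p\to L^{p,\infty}}\lesssim\log N\,\|\mathcal M\|_{L^p\to L^{p,\infty}},\qquad 1\le p<\infty,$$
$$\|\Lambda_{\mathfrak G}\|_{L^p\to L^p}\lesssim(\log N)^{\max\{1,1/(p-1)\}}\|\mathcal M\|_{L^p\to L^p},\qquad 1<p<\infty .$$

We know of no later improvement of Theorem E. Related estimates for maxima of $N$ operators appear in [FKL, Lemma 4.1] and [DP2]. We work under a weaker hypothesis.

**Definition 2.1.** A collection $\mathcal S$ has *order* $\alpha>0$ if $\|\mathcal M_{\mathcal S}\|_{L^r\to L^r}\le C_0(r')^\alpha$ for all $1<r<\infty$, where $r'=r/(r-1)$.

If $\mathcal S$ is finite-martingale, then $\mathcal M_{\mathcal S}\le C\sum_i\mathcal M_{\mathfrak B_i}$ is of weak type $(1,1)$, so $\mathcal S$ has order $1$ by interpolation. Collections of intervals or balls have order $1$. Collections of axis-parallel rectangles in $\mathbb R^n$ have order $n$.

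Implicit constants may depend on $p$ and on the constants in these definitions, which are assumed uniform over the collections. They never depend on $N$, $A$, $K$ or $\delta$.

**Theorem 2.2.** *Let $\mathcal S_1,\dots,\mathcal S_N$ be sparse collections of order $\alpha$, and let $Z$ be $L^p$ or $L^{p,\infty}$. For $0<p<\infty$ and every $f$,*
$$\|\Lambda_{\mathfrak G}f\|_Z\lesssim(\log N)^\alpha\|\mathcal Mf\|_Z. \tag{2.1}$$
*If $1<p<\infty$, $A\ge1$ and $\|\mathcal M\|_{L^p\to Z}\le A$, then*
$$\|\Lambda_{\mathfrak G}\|_{L^p\to Z}\lesssim A\log^\alpha(2+N/A^p). \tag{2.2}$$
*For finite-martingale collections one may take $\alpha=1$, and (2.2) also holds for $p=1$, $Z=L^{1,\infty}$.*

Since $\|\mathcal M\|_{L^p\to Z}\lesssim N^{1/p}$, the relevant range is $1\le A\le N^{1/p}$. The bound is optimal throughout this range.

**Theorem 2.3.** *Let $n\ge1$ be an integer, $1<p<\infty$ and $1\le A\le N^{1/p}$. There are $N$ sparse collections of order $n$, with constants depending only on $n$, such that*
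$$\|\mathcal M\|_{L^p\to L^p}\lesssim A,\qquad\|\Lambda_{\mathfrak G}\|_{L^p\to L^{p,\infty}}\gtrsim A\log^n(2+N/A^p).$$
*For $n=1$ they are martingale collections, and the same holds for $p=1$ with the weak norm of $\mathcal M$.*

In particular the martingale hypothesis cannot simply be deleted from Theorem E.

**Corollary 2.4.** *For $1<p<\infty$, the supremum of $\|\Lambda_{\mathfrak G}\|_{L^p\to L^p}$ over all choices of $N$ collections of axis-parallel rectangles in $\mathbb R^n$, each $2^{-n}$-sparse, is comparable to $(\log N)^n$.*

Thus for $n\ge2$ the bound $\log N$ stated for rectangles in [KL, §2] needs the finite-martingale hypothesis.

We return to the plane. Say that a measurable function $h$ is *sparsely dominated by $f$ along $v$* if almost every line $\ell$ parallel to $v$ carries a $\gamma$-sparse collection of intervals $\mathcal S_\ell$ with $|h|\le\Lambda_{\mathcal S_\ell}(f|_\ell)$ almost everywhere on $\ell$. The collections may depend on $f$.

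Suppose that $h_v$ is so dominated for each $v\in V$. The bounds of [KL] for $\max_v|h_v|$ are $(\log N)^{3/2}$ in $L^{2,\infty}$, $(\log N)^2$ in $L^2$, and $(\log N)^{1+1/p}$ in $L^p$ for $p>2$.

**Theorem 2.5.** *Let $V$ be $\delta$-separated and $2\le p<\infty$. If $h_v$ is sparsely dominated by $f$ along $v$ for each $v\in V$, then*
$$\Big\|\max_{v\in V}|h_v|\Big\|_p\lesssim\log(1/\delta)\,\|f\|_p .$$

Corollary 1.1 follows by applying Theorem D on each line.

For lower bounds we use the collection
$$\mathcal I_K=\big\{[2^Kn,\,2^Kn+2^j):\ n\in\mathbb Z,\ 1\le j\le K\big\}.$$
It is $\frac12$-sparse, since the right halves of its intervals are disjoint. Let $\Lambda_{v,K}$ apply $\Lambda_{\mathcal I_K}$ on every line parallel to $v$, in the coordinate $x\cdot v$. Put $\Lambda_{V,K}f=\max_{v\in V}\Lambda_{v,K}f$.

**Theorem 2.6.** *Let $1\le p<\infty$.*

(a) *For every set $V$ of $N$ directions there is $K$ with $\|\Lambda_{V,K}\|_{L^p\to L^{p,\infty}}\gtrsim\log N$.*

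(b) *For every large $N$ there are $K$ and a set $V$ of at most $N$ directions with*
$$\|\Lambda_{V,K}\|_{L^p\to L^{p,\infty}}\gtrsim\log N\,(\log\log N)^{1/p}.$$

By (a), Theorem 2.5 is sharp for every $p\ge2$, in both weak and strong type, whenever $\log(1/\delta)\lesssim\log N$. This covers equispaced sets and truncations of the Cantor set.

The first question in [KL, §4] asks whether fixing the sparse operator in all directions restores bounds like those of [DD]. For the bound in Theorem B, the answer is yes for equispaced directions and, by (b), no in general.

## 3. Proof of Theorem 2.2

The first lemma is a standard duality argument; see for instance [M, §3].

**Lemma 3.1.** *Let $\mathcal S$ be $\gamma$-sparse of order $\alpha$, and let $\mathcal A\subset\mathcal S$ have union $U$. Then*
$$\mu\Big\{\sum_{S\in\mathcal A}\mathbf 1_S\ge i\Big\}\le e^{1-ci^{1/\alpha}}\mu(U),\qquad i\ge1 .$$

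*Proof.* We may assume that $\mathcal A$ is finite. For $g\ge0$ and $1<q<\infty$,
$$\int g\sum_{S\in\mathcal A}\mathbf 1_S\le\gamma^{-1}\sum_{S\in\mathcal A}\mu(E_S)\langle g\rangle_S\le\gamma^{-1}\int_U\mathcal M_{\mathcal S}g\le\gamma^{-1}C_0q^\alpha\mu(U)^{1/q}\|g\|_{q'}.$$
So the sum has $L^q$ norm at most $\gamma^{-1}C_0q^\alpha\mu(U)^{1/q}$. Define $q$ by $\gamma^{-1}C_0q^\alpha=i/e$. If $q>1$, Chebyshev's inequality gives the bound $e^{-q}\mu(U)$. If $q\le1$, use $\mu(U)\le e^{1-q}\mu(U)$. ∎

Counting the sets on which $f$ has a given size, and beating a union bound by exponential decay, are the ideas behind the weak-type proof in [KL]. Exponential good-$\lambda$ inequalities play this role in [DD]. Here we apply the count to the decreasing rearrangement of the averages at each point. Put
$$n_\lambda(x)=\#\{S\in\mathcal S:\ x\in S,\ \langle f\rangle_S>\lambda\},\qquad a_i(x)=\sup\{\lambda>0:\ n_\lambda(x)\ge i\},$$
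with $\sup\varnothing=0$. Then $\{a_i>\lambda\}=\{n_\lambda\ge i\}$ and $\mathcal M_{\mathcal S}f=a_1\ge a_2\ge\cdots$. Hence
$$\Lambda_{\mathcal S}f=\int_0^\infty n_\lambda\,d\lambda=\sum_{i\ge1}a_i .$$
Moreover, $a_1(x)+\dots+a_K(x)$ is the supremum of the sums of $\langle f\rangle_S$ over at most $K$ distinct sets $S\ni x$. This is clear for finite $\mathcal S$ and follows in general by monotone convergence. Define
$$R^K_{\mathcal S}f=\sum_{i>K}a_i .$$

**Lemma 3.2.** *Let $\mathcal S$ be sparse of order $\alpha$, let $0<p<\infty$, and let $Z$ be $L^p$ or $L^{p,\infty}$. Then*
$$\|R^K_{\mathcal S}f\|_Z^p\lesssim e^{-cK^{1/\alpha}}\|\mathcal M_{\mathcal S}f\|_Z^p .$$

*Proof.* The sets counted by $n_\lambda$ have union $\{\mathcal M_{\mathcal S}f>\lambda\}$. So Lemma 3.1 gives
$$\mu\{a_i>\lambda\}\le e^{1-ci^{1/\alpha}}\mu\{\mathcal M_{\mathcal S}f>\lambda\}.$$
Since $\sum_i(2i^2)^{-1}<1$,
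$$\mu\{R^K_{\mathcal S}f>\lambda\}\le\sum_{i>K}\mu\Big\{a_i>\frac\lambda{2i^2}\Big\}\le\sum_{i>K}e^{1-ci^{1/\alpha}}\mu\Big\{\mathcal M_{\mathcal S}f>\frac\lambda{2i^2}\Big\}.$$
For either choice of $Z$ this yields
$$\|R^K_{\mathcal S}f\|_Z^p\le\sum_{i>K}(2i^2)^pe^{1-ci^{1/\alpha}}\|\mathcal M_{\mathcal S}f\|_Z^p .$$
The lemma follows with $c/2$ in place of $c$. ∎

*Proof of (2.1) and (2.2).* For every integer $K\ge1$,
$$\Lambda_{\mathfrak G}f\le K\mathcal Mf+\max_kR^K_{\mathcal S_k}f .$$
Both choices of $Z$ satisfy $\|\max_k|g_k|\|_Z^p\le\sum_k\|g_k\|_Z^p$. Therefore
$$\|\Lambda_{\mathfrak G}f\|_Z^p\lesssim K^p\|\mathcal Mf\|_Z^p+e^{-cK^{1/\alpha}}\sum_{k=1}^N\|\mathcal M_{\mathcal S_k}f\|_Z^p .$$

For (2.1), use $\mathcal M_{\mathcal S_k}f\le\mathcal Mf$ and take $K=\lceil(c^{-1}\log N)^\alpha\rceil$.

For (2.2), use $\|\mathcal M_{\mathcal S_k}f\|_Z\lesssim\|f\|_p$. This holds for $p>1$ by Definition 2.1, and for $Z=L^{1,\infty}$ in the finite-martingale case. Take $K=\lceil(c^{-1}\log(2+N/A^p))^\alpha\rceil$, so that $Ne^{-cK^{1/\alpha}}\le A^p$. ∎

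## 4. Proof of Theorem 2.5

The proof above bounds each of the $K$ largest averages by the maximal function. In the plane we estimate their sum as a whole.

After splitting $V$ into four parts and rotating, we may assume that the directions are parallel to $(1,s)$, with $s$ in a $\delta$-separated set $\Sigma\subset[0,1]$. Fix an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. Let
$$A_{s,j}f(x)=\int f(x_1-t,x_2-st)\,2^{-j}\phi(2^{-j}t)\,dt .$$
This operator preserves positivity and has the real symbol $\hat\phi(2^j(\xi_1+s\xi_2))$. Define
$$M^Kf(x)=\max_{s\in\Sigma}\ \sup_{J\subset\mathbb Z,\ \#J\le K}\ \sum_{j\in J}A_{s,j}|f|(x).$$

**Proposition 4.1.** *$\|M^K\|_{L^p\to L^p}\lesssim K+\log(1/\delta)$ for $2\le p\le\infty$.*

The case $K=1$ is Strömberg's theorem [S], which by itself gives only $K\log(1/\delta)$ on $L^2$. The splitting into low frequencies and disjoint cones used below is classical; see [NSW] and [DP1, §4]. So is the Sobolev argument in Step 2. The additive bound comes from Step 3.

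*Proof.* The $L^\infty$ norm is $O(K)$, so by interpolation it suffices to treat $p=2$. By monotone convergence we may restrict $j$ to a finite range.

Let $f,g\ge0$ have $L^2$ norm one. Choose a maximizing slope $s(x)$ and a maximizing set $J(x)$ measurably. Put
$$g_s=g\mathbf 1_{\{s(x)=s\}},\qquad g^j=g\mathbf 1_{\{j\in J(x)\}},\qquad U_jh(x)=A_{s(x),j}h(x).$$
Then $U_j^*g=\sum_sA_{s,j}g_s$ and $\sum_jg^j\le Kg$. With $D=\lceil\log_2(4/\delta)\rceil$, we must show
$$\sum_j\langle U_jf,g^j\rangle\lesssim K+D. \tag{4.1}$$

Let $\beta$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_k$ have symbol $\beta(2^{-k}\xi_2)$, and put $\Delta_k=P_k-P_{k-1}$. The symbol of $\Delta_k$ vanishes unless $2^{k-1}<|\xi_2|<2^{k+1}$. Write $I=\Psi_j+\Theta_j$, where
$$\Psi_j=\sum_{m=1}^D\Delta_{m-j},\qquad\Theta_j=P_{-j}+(I-P_{D-j}).$$

**Step 1.** We claim that
$$\Big\|\sup_j|U_j\Theta_jf|\Big\|_2+\Big\|\sup_j|U_j\Theta_jU_j^*g|\Big\|_2\lesssim1. \tag{4.2}$$

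After rescaling by $2^j$, the symbols of $A_{s,j}P_{-j}$ and $A_{s,j}P_{-j}A_{s',j}$ lie in a bounded subset of $C_c^\infty$, uniformly in $s,s'\in[0,1]$. Their kernels are therefore $O(2^{-2j}(1+2^{-j}|x|)^{-3})$. Since $\sum_{s'}g_{s'}=g$, we get
$$|U_jP_{-j}f|\lesssim Mf,\qquad|U_jP_{-j}U_j^*g|\lesssim Mg,$$
where $M$ is the Hardy–Littlewood maximal operator of the plane.

On the support of the symbol of $A_{s,j}(I-P_{D-j})$ we have $|\xi_2|\ge2^{D-j}$ and $|\xi_1+s\xi_2|\le2^{-j}$. So this support lies in the cone
$$\Gamma_s=\{|\xi_1+s\xi_2|\le\delta|\xi_2|/4\}.$$
For distinct $s\in\Sigma$ these cones meet only at the origin. Let $f_s$ be the Fourier restriction of $f$ to $\Gamma_s$. At a point where $s(x)=s$,
$$U_j(I-P_{D-j})f=A_{s,j}(I-P_{D-j})f_s,\qquad U_j(I-P_{D-j})U_j^*g=A_{s,j}^2(I-P_{D-j})g_s .$$
Uniformly in $j$, these are dominated by $M_sM_\uparrow f_s$ and $M_sM_\uparrow g_s$. Here $M_s$ and $M_\uparrow$ are the one-dimensional maximal operators along $(1,s)$ and $(0,1)$. Now (4.2) follows from $\sum_s\|f_s\|_2^2\le1$ and $\sum_s\|g_s\|_2^2=1$.

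**Step 2.** We claim that
$$\sum_j\|\Psi_jf\|_2^2\lesssim D,\qquad\sum_j\|\Psi_jU_j^*g\|_2^2\lesssim D. \tag{4.3}$$

The first bound follows from Plancherel's theorem, since each $\xi$ lies in the supports of $O(D)$ of the symbols of the $\Psi_j$.

For the second, the $\Delta_k$ have boundedly overlapping supports, so it suffices to prove $\sum_j\|\Delta_{m-j}U_j^*g\|_2^2\lesssim1$ for each $1\le m\le D$. By duality, this follows if
$$G_s=\sum_jA_{s,j}\Delta_{m-j}h_j$$
satisfies $\|\sup_{0\le s\le1}|G_s|\|_2\lesssim1$ whenever $\sum_j\|h_j\|_2^2=1$.

Fix $\xi$ with $2^{m-j-1}<|\xi_2|<2^{m-j+1}$. As a function of $s$, the symbol $\hat\phi(2^j(\xi_1+s\xi_2))$ is bounded, is supported in an interval of length $O(2^{-m})$, and has derivative $O(2^m)$. Plancherel's theorem and bounded overlap in $j$ give
$$\int_0^1\|G_s\|_2^2\,ds\lesssim2^{-m},\qquad\int_0^1\|\partial_sG_s\|_2^2\,ds\lesssim2^m .$$
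Integrate in $x$ the inequality
$$\sup_{0\le s\le1}|G_s|^2\le\int_0^1|G_s|^2\,ds+2\int_0^1|G_s|\,|\partial_sG_s|\,ds$$
and apply Cauchy–Schwarz. This proves (4.3).

**Step 3.** Let $Q=\sum_j\|U_j^*g^j\|_2^2$, which is finite. By positivity, $0\le U_j^*g^j\le U_j^*g$. So we may remove the dependence on $J(x)$ from one factor:
$$Q\le\sum_j\langle U_j^*g^j,U_j^*g\rangle=\sum_j\langle g^j,U_j\Theta_jU_j^*g\rangle+\sum_j\langle U_j^*g^j,\Psi_jU_j^*g\rangle .$$
The first sum is $O(K)$, by (4.2) and $\sum_jg^j\le Kg$. The second is $O(\sqrt{QD})$, by (4.3) and Cauchy–Schwarz. Hence $Q\lesssim K+D$.

The same two estimates now give
$$\sum_j\langle U_jf,g^j\rangle=\sum_j\langle U_j\Theta_jf,g^j\rangle+\sum_j\langle\Psi_jf,U_j^*g^j\rangle\lesssim K+\sqrt{DQ}\lesssim K+D,$$
which is (4.1). ∎

*Proof of Theorem 2.5.* Parametrize a line $\ell$ of slope $s$ by $x_1$. This changes neither averages nor sparseness.

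At most $4/\gamma$ intervals $I\in\mathcal S_\ell$ with $2^{j-1}<|I|\le2^j$ contain a given point $x$, because their sets $E_I$ are disjoint and lie in an interval of length $2^{j+1}$. Each such interval satisfies $\langle f\rangle_I\le2A_{s,j}|f|(x)$. In the notation of Section 3, it follows that
$$a_1+\dots+a_K\le8\gamma^{-1}M^Kf\quad\text{on }\ell.$$

Thus the measurable function $r_v=(|h_v|-8\gamma^{-1}M^Kf)_+$ is at most $R^K_{\mathcal S_\ell}(f|_\ell)$ almost everywhere on almost every line $\ell$ parallel to $v$. Apply Lemma 3.2 with $\alpha=1$ and the maximal theorem on each line. Fubini's theorem then gives $\|r_v\|_p^p\lesssim e^{-cK}\|f\|_p^p$.

Since $\#V\le\pi/\delta$, Proposition 4.1 yields
$$\Big\|\max_v|h_v|\Big\|_p\lesssim\Big(K+\log(1/\delta)+(\delta^{-1}e^{-cK})^{1/p}\Big)\|f\|_p .$$
Take $K=\lceil c^{-1}\log(1/\delta)\rceil$. ∎

## 5. Extensions

We prove the lower bounds and then record what remains open.

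*Proof of Theorem 2.3 and Corollary 2.4.* Let $m=\lfloor A^p\rfloor$ and $s=\lfloor n^{-1}\log_2(N/m)\rfloor$. Take $X=\{0,\dots,m\}\times[0,1)^n$, with the product of counting and Lebesgue measure. For $1\le k\le m$ and a dyadic cube $Q\subset[0,1)^n$ of side $2^{-s}$, put
$$\mathcal S_{k,Q}=\big\{\{0,k\}\times R:\ R\text{ a dyadic rectangle},\ Q\subset R\subset[0,1)^n\big\}.$$
There are $m2^{sn}\le N$ such collections, and we repeat one of them to obtain exactly $N$.

The rectangles in $\mathcal S_{k,Q}$ form a product of $n$ chains of $s+1$ dyadic intervals. Removing from each interval its successor in the chain shows that $\mathcal S_{k,Q}$ is $2^{-n}$-sparse. It is a martingale collection if $n=1$.

Let $M^*$ be the dyadic strong maximal operator and $f_k=f(k,\cdot)$. The maximal function of $\mathcal S_{k,Q}$ is supported in $\{0,k\}\times[0,1)^n$, and there it is at most $\max(M^*f_0,M^*f_k)$. Since $\|M^*\|_{L^r\to L^r}\le(r')^n$, each collection has order $n$. The same pointwise bound gives
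$$\|\mathcal Mf\|_p^p\le2\sum_{k=1}^m\big(\|M^*f_0\|_p^p+\|M^*f_k\|_p^p\big)\lesssim m\|f\|_p^p .$$
For $n=p=1$ the same computation applies to level sets.

Now let $f$ be the indicator of $\{0\}\times[0,1)^n$. Then $\|f\|_p=1$ and $\Lambda_{\mathfrak G}f=\frac12(s+1)^n$ on all of $X$. Since $\mu(X)\ge A^p$ and $s+1\gtrsim\log(2+N/A^p)$, Theorem 2.3 follows.

For Corollary 2.4, the upper bound is (2.1) with the strong maximal theorem. For the lower bound take $m=1$, discard the factor $\{0,1\}$, and test on $\mathbf 1_{[0,1)^n}$. ∎

The next lemma turns many large averages into a large value of $\Lambda_{V,K}$.

**Lemma 5.1.** *Let $f\ge0$, and let $F\subset\mathbb R^2$ be bounded and measurable. Suppose that to each $x\in F$ there is measurably assigned a set $V(x)\subset V$ of $2^K$ directions with the following property: $f$ has average at least $1/4$ on every segment that contains $x$, has direction in $V(x)$, and has length in $[2,2^K]$. Then some translate $f_b=f(\cdot-b)$ satisfies*
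$$|\{\Lambda_{V,K}f_b\ge K/4\}|\ge|F|/2 .$$

*Proof.* Choose $b$ uniformly in the disk of radius $\rho$ about the origin. For $x\in F$, let $Y_x$ be the number of $v\in V(x)$ with
$$(x+b)\cdot v\in[0,2)+2^K\mathbb Z .$$
For such $v$, the coordinate of $x+b$ lies in $K$ intervals of $\mathcal I_K$. So $Y_x>0$ implies $\Lambda_{V,K}f_b(x+b)\ge K/4$.

As $\rho\to\infty$, the probability of each of these events tends to $2^{1-K}$. For $v\ne v'$ the map $b\mapsto(b\cdot v,b\cdot v')$ is a linear isomorphism, so by periodicity the probability of two events occurring together tends to $2^{2-2K}$. Hence $\mathbb EY_x\to2$ and $\limsup\mathbb EY_x^2\le6$.

Cauchy–Schwarz gives $\liminf\mathbb P(Y_x>0)\ge2/3$. Integrate over $F$ and use Fatou's lemma. ∎

*Proof of Theorem 2.6(a).* Apply Lemma 5.1 with $K=\lfloor\log_2N\rfloor$, $F=B(0,2^K)$ and $f=\mathbf 1_{B(0,2^{K+1})}$. ∎

For part (b) we adapt the percolation idea of Bateman and Katz [BK], whose random Kakeya sets have parts of measure $\gtrsim(\log L)/L$ and $\lesssim1/L$. See also [CSS] for branching processes in this setting. Our version is statistically periodic along the lines, so one set works for $L$ lengths at once.

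*Proof of Theorem 2.6(b).* Let $K=L=\lfloor\frac12\log_2N\rfloor$ and $\varepsilon=2^{-4L}$. For a word $\theta\in\{0,1\}^m$, $0\le m\le L$, put $s_\theta=\sum_{i\le m}\theta_i\varepsilon^i$. Let $V$ consist of the $4^L$ directions with slopes
$$s_{\omega,r}=s_\omega+r2^{-L}\varepsilon^{L+1},\qquad\omega\in\{0,1\}^L,\quad0\le r<2^L .$$

*A random set.* Attach independent uniform phases $\beta_\eta\in\mathbb R/\mathbb Z$ to the words $\eta$ of length less than $L$. For $\theta$ of length $m\ge1$, let $\theta^-$ be $\theta$ with its last letter removed, and define
$$u_\theta(x)=\varepsilon^{-m}(x_2-s_\theta x_1)+\beta_{\theta^-}\pmod1,\qquad B_\theta=\Big\{x:\ u_\theta(x)\in\Big[\frac{\theta_m}2,\frac{\theta_m+1}2\Big)\Big\}.$$
Writing $\omega|m$ for the first $m$ letters of $\omega$, put
$$\Omega_\omega=\bigcap_{m=1}^LB_{\omega|m},\qquad\Omega=\bigcup_{\omega\in\{0,1\}^L}\Omega_\omega .$$

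Fix $x$ and let $\tau=\operatorname{dist}(x_1,\mathbb Z)$. For each $\eta$, the variable $u_{\eta0}(x)$ is uniform and $u_{\eta1}(x)=u_{\eta0}(x)-x_1$. So the events $x\in B_{\eta0}$ and $x\in B_{\eta1}$ each have probability $1/2$, and both occur with probability $\tau$. These pairs of events are independent for different $\eta$.

Thus $x\in\Omega$ exactly when a critical branching process survives for $L$ generations. Its survival probabilities satisfy $q_0=1$ and $q_{m+1}=q_m-\tau q_m^2$. Since
$$\frac1{q_{m+1}}-\frac1{q_m}=\frac{\tau}{1-\tau q_m}\in[\tau,2\tau],$$
we obtain
$$\frac1{1+2L\tau}\le\mathbb P(x\in\Omega)\le\frac1{1+L\tau}. \tag{5.1}$$

*The set contains long segments.* Let $\mathcal E$ be the set of $x$ for which some $u_\theta(x)$ is at distance at most $2^{L+1}\varepsilon$ from $\{0,\frac12\}$. There are fewer than $2^{L+1}$ words, so
$$\mathbb P(x\in\mathcal E)\le2^{2L+4}\varepsilon=2^{4-2L}.$$
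We have $|s_{\omega,r}-s_{\omega|m}|\le2\varepsilon^{m+1}$. Hence $u_{\omega|m}$ changes by at most $2^{L+1}\varepsilon$ between $x$ and $x+t(1,s_{\omega,r})$ when $|t|\le2^L$. Consequently
$$x\in\Omega_\omega\setminus\mathcal E,\quad|t|\le2^L\quad\Longrightarrow\quad x+t(1,s_{\omega,r})\in\Omega\quad\text{for all }r. \tag{5.2}$$

*Conclusion.* Define
$$F=(\Omega\setminus\mathcal E)\cap[0,2^L]^2,\qquad E=\Omega\cap[-2^L,2^{L+1}]^2\cap\{\operatorname{dist}(x_1,\mathbb Z)\ge\tfrac14\}.$$
By (5.1),
$$\mathbb E|F|\ge4^L\Big(\frac{\log(1+L)}L-2^{4-2L}\Big),\qquad\mathbb E|E|\le\frac{36\cdot4^L}{L}.$$
For large $L$ we can therefore fix the phases so that $|F|>c(\log L)|E|$, with $c>0$ absolute.

Given $x\in F$, take the first $\omega$ with $x\in\Omega_\omega$, and let $V(x)$ consist of the $2^L$ directions with slopes $s_{\omega,r}$. Consider a segment through $x$ in one of these directions, of length in $[2,2^L]$. By (5.2) it lies in $\Omega\cap[-2^L,2^{L+1}]^2$. Its projection to the $x_1$-axis has length at least $1$, so at least a quarter of the segment lies in $E$.

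Lemma 5.1 applies with $f=\mathbf 1_E$ and gives
$$\|\Lambda_{V,L}\|_{L^p\to L^{p,\infty}}\gtrsim L\,(|F|/|E|)^{1/p}\gtrsim L(\log L)^{1/p}.\qquad∎$$

Theorems 2.2 and 2.3 determine the optimal bound in the abstract setting. Theorems 2.5 and 2.6(a) do so for $p\ge2$ and directions with $\log(1/\delta)\lesssim\log N$. We have not determined the exact order for arbitrary directions.

**Question 5.2.** The largest $L^2$ norm of a maximal sparse operator along $N$ arbitrary directions lies between $\log N\sqrt{\log\log N}$ and $(\log N)^2$. What is its order?

**Question 5.3.** Does $\|T_V\|_{L^2\to L^2}\lesssim\log N$ hold for every $V$? By Theorem 2.6(b), this cannot follow from sparse domination along lines alone.
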